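# A short proof of the characterization of sharp algebraic decay for dissipative systems and Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolese characterized the $L^2$ data for which a linear dissipative flow, or a Leray solution of the three-dimensional Navier–Stokes equations, satisfies matching upper and lower algebraic decay bounds. The Navier–Stokes part of his proof rests on Wiegner's theorem and on its converse. We give a short, self-contained proof that uses neither. Both flows satisfy the same two inequalities between the norm of the solution and the low-frequency mass of the datum. The upper and lower bounds, in both directions, follow from four choices of one parameter.

## 1. The theorem

We write $\|\cdot\|$ for the $L^2$ norm and use the unitary Fourier transform. The notation $X\simeq Y$ means $cY\le X\le CY$ for positive constants $c,C$. Let $S_\rho$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\le\rho\}}$. For a scalar or vector-valued $f\in L^2(\mathbb R^n)$, put
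$$
F(\rho)=\|S_\rho f\|=\Big(\int_{|\xi|\le\rho}|\widehat f(\xi)|^2\,d\xi\Big)^{1/2}.
$$

**Linear flows.** Let $\mathcal L$ have symbol $-|\xi|^{2\alpha}P(\xi)^{-1}\operatorname{diag}(c_1,\dots,c_m)P(\xi)$, where $\alpha>0$, all $c_i>0$, and $P(\xi)$ is orthogonal and measurable in $\xi$. The Laplacian is an example with $\alpha=1$. With $a=\min c_i$ and $b=\max c_i$, we have
$$
e^{-bt|\xi|^{2\alpha}}|\widehat g(\xi)|\le\big|\widehat{e^{t\mathcal L}g}(\xi)\big|\le e^{-at|\xi|^{2\alpha}}|\widehat g(\xi)|. \tag{1}
$$

**Dyadic blocks.** Let $\varphi$ be smooth, radial and supported in $\{3/4\le|\xi|\le8/3\}$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j$ have symbol $\varphi(2^{-j}\xi)$. Following [2], we write $f\in\dot{\mathcal A}^{-2\sigma}_{2,\infty}$ if there are $c,C>0$ such that:

- $\|\Delta_jf\|\le C2^{2\sigma j}$ for all $j\in\mathbb Z$;
- $\|\Delta_kf\|\ge c2^{2\sigma k}$ along a sequence of integers $k\to-\infty$ with bounded gaps.

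**Leray solutions.** Let $f\in L^2(\mathbb R^3)^3$ be divergence-free. A Leray solution with datum $f$ is a divergence-free field
$$
u\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)
$$
with the following two properties. First, it solves the Navier–Stokes equations weakly:
$$
\langle u(t)-f,\phi\rangle=\int_0^t\langle u\otimes u-\nabla u,\nabla\phi\rangle\,ds \tag{2}
$$
for all $t\ge0$ and all divergence-free $\phi\in C_c^\infty$. As usual, (2) extends to all divergence-free $\phi\in H^1$, by density and the embedding $H^1\subset L^4$. Second,
$$
\|u(t)\|^2+2\int_s^t\|\nabla u(r)\|^2\,dr\le\|u(s)\|^2\qquad\text{for all }t\ge s \tag{3}
$$
holds for $s=0$ and for almost every $s>0$. We call such times $s$ *good*.

**Theorem** (Brandolese [2, Theorem 5.1 and (7.2)]). *Let $f\in L^2(\mathbb R^n)$ and $\sigma>0$. The following are equivalent:*

**(i)** $\displaystyle 0<\liminf_{\rho\to0}\rho^{-4\sigma}\int_{|\xi|\le\rho}|\widehat f|^2\le\limsup_{\rho\to0}\rho^{-4\sigma}\int_{|\xi|\le\rho}|\widehat f|^2<\infty$;

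**(ii)** $f\in\dot{\mathcal A}^{-2\sigma}_{2,\infty}$;

**(iii)** $\|e^{t\mathcal L}f\|\simeq(1+t)^{-\sigma/\alpha}$ *for all $t\ge0$.*

*If moreover $n=3$, $f$ is divergence-free, $\sigma<5/4$, and $u$ is any Leray solution with datum $f$, then they are also equivalent to*

**(iv)** $\|u(t)\|\simeq(1+t)^{-\sigma}$ *for all $t\ge0$.*

Condition (i) says that $F(\rho)\simeq\rho^{2\sigma}$ for small $\rho$. In the language of [2], the decay character of $f$ exists and equals $2\sigma-n/2$.

The arXiv version of [2] prints $\rho^{-2\sigma}$ in (i). This is a misprint: for $\widehat f=\mathbf 1_{\{|\xi|\le1\}}$, the integral is of order $\rho^n$ while $\sigma=n/4$. The exponent used here agrees with [2, Theorem 2.9].

## 2. Earlier proofs and what is new

Bjorland and Schonbek [1] and Niche and Schonbek [7] proved (iii) when the lower and upper limits in (i) coincide. Brandolese [2] proved the full theorem. He obtains (i)⇒(iii) from a Fourier-splitting differential inequality. For the converse he characterizes Besov spaces through $e^{t\mathcal L}$, using kernel estimates, and passes through (ii).

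For (iv) he quotes two substantial results. For $0<\sigma<5/4$ they give the following.

- **Wiegner [10].** If $\|e^{t\Delta}f\|=O(t^{-\sigma})$, then $\|u(t)\|=O(t^{-\sigma})$ and $\|u(t)-e^{t\Delta}f\|=o(t^{-\sigma})$, with explicit rates.
- **Skalák [9].** If $\|u(t)\|=O(t^{-\sigma})$, then $\|e^{t\Delta}f\|=O(t^{-\sigma})$.

The simplest earlier route that I know replaces Skalák's argument by that of Brandolese, Perusato and Zingano [4]. In dimension three they apply Wiegner's estimate for $u-e^{t\Delta}f$ up to three times in succession. That estimate must still be proved, either by Fourier splitting as in [10], or by the alternative arguments of Kreiss, Hagstrom, Lorenz and Zingano [6] or Zhou [11]. The method of [6], recently refined in two dimensions in [3], first proves decay of $\nabla u$ and then estimates the full Duhamel integral.

**What is new** is the proof. We establish (i)⇔(iv) directly, with the same scalar lemma that gives (i)⇔(iii), and we never estimate $\|u-e^{t\Delta}f\|$. The high frequencies of $u$ need not be compared with the heat flow. It suffices that, at one time in $[t/2,t]$, their norm is a small fraction of $\sup_{[t/2,t]}\|u\|$. The energy inequality supplies such a time.

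The proof therefore needs no differential inequality, iteration of decay exponents, eventual regularity, kernel estimate or theorem about Besov spaces. It also does not use the smoothness and homogeneity of $P$ assumed in [2].

The individual tools are known.

- Splitting frequencies at $|\xi|\simeq t^{-1/2}$ is Schonbek's idea [8].
- The low-frequency bound (6) is classical [8, 10]. Related comparisons appear in recent extensions of the theorem, such as [12].
- Absorbing a weighted running supremum is used in [6, 3].
- Averaging the dissipation over $[t/2,t]$ appears in the two-dimensional argument of [4].
- For $\mathcal L=\Delta$, the equivalence (i)⇔(iii) is an instance of the $O$-version of Karamata's Tauberian theorem [5].

None of these results is assumed below.

## 3. A scalar lemma

**Lemma.** *Let $y:[0,\infty)\to[0,\infty)$ be bounded and measurable, and let $G:(0,\infty)\to[0,\infty)$. Let $a,b,\gamma>0$ and $\nu\ge0$, with either $\nu=0$ or $\gamma<5/4$. Suppose that, for all $\lambda>0$,*
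$$
y(t)\ge e^{-b\lambda t}G(\lambda)-\nu\lambda^{5/4}\int_0^ty\qquad(t\ge0), \tag{L}
$$
$$
y(t)\le G(\lambda)+\frac{1}{\sqrt{a\lambda t}}\sup_{[t/2,t]}y+\nu\lambda^{5/4}\int_0^ty\qquad(t>0). \tag{U}
$$
*Then $G(\lambda)\simeq\lambda^\gamma$ for small $\lambda$ if and only if $y(t)\simeq(1+t)^{-\gamma}$ for all $t\ge0$.*

*Proof.* Put
$$
h(\lambda)=\lambda^{-\gamma}G(\lambda),\qquad z(t)=(1+t)^\gamma y(t),\qquad Z(t)=\sup_{[0,t]}z<\infty,
$$
$$
\theta(t)=\nu(1+t)^{\gamma-5/4}\int_0^t(1+s)^{-\gamma}\,ds.
$$
As $t\to\infty$, the last integral is $O(t^{1-\gamma})$, $O(\log t)$ or $O(1)$, according as $\gamma<1$, $\gamma=1$ or $\gamma>1$. Hence $\theta$ is bounded and tends to $0$.

For $K>0$, take $\lambda=K/(1+t)$ in (L) and (U), and multiply by $(1+t)^\gamma$. We have $\lambda t\le K$ always, and $\lambda t\ge K/2$ when $t\ge1$. With $A=2^\gamma\sqrt{2/a}$, this gives
$$
z(t)\ge e^{-bK}K^\gamma h\Big(\frac K{1+t}\Big)-K^{5/4}\theta(t)Z(t)\qquad(t\ge0), \tag{4}
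$$
$$
z(t)\le K^\gamma h\Big(\frac K{1+t}\Big)+\Big(\frac A{\sqrt K}+K^{5/4}\theta(t)\Big)Z(t)\qquad(t\ge1). \tag{5}
$$

*Suppose that $0<c\le h\le C$ on $(0,\lambda_0]$.*

Take $K=16A^2$ in (5). For all $t$ beyond some $t_0$, we get $z(t)\le CK^\gamma+\frac12Z(t)$. Hence, for every $T$,
$$
Z(T)\le Z(t_0)+CK^\gamma+\tfrac12Z(T).
$$
So $z$ is bounded, and $B=\sup_t\theta(t)Z(t)$ is finite.

Next take $K\le\lambda_0$ in (4). For all $t\ge0$,
$$
z(t)\ge ce^{-bK}K^\gamma-BK^{5/4}.
$$
The right side is positive for small $K$, because either $B=0$ or $\gamma<5/4$.

*Conversely, suppose that $0<c\le z\le C$ on $[0,\infty)$.*

Taking $K=1$ in (4) gives $h\le e^bC(1+\sup\theta)$ on $(0,1]$.

Taking $K=(2AC/c)^2$ in (5) gives
$$
K^\gamma h\Big(\frac K{1+t}\Big)\ge\frac c2-CK^{5/4}\theta(t)\qquad(t\ge1).
$$
Letting $t\to\infty$, we obtain $\liminf_{\lambda\to0}h(\lambda)>0$. ∎

## 4. Proof of the theorem

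### 4.1. The linear flow: (i)⇔(iii)

Let $y(t)=\|e^{t\mathcal L}f\|\le\|f\|$. Write $\lambda=\rho^{2\alpha}$ and $G(\lambda)=F(\rho)$. Apply (1) to $g=f$ over time $t$, and to $g=e^{t\mathcal L/2}f$ over time $t/2$. This gives
$$
e^{-b\lambda t}F(\rho)\le\|S_\rho e^{t\mathcal L}f\|\le F(\rho),\qquad
\|(I-S_\rho)e^{t\mathcal L}f\|\le e^{-a\lambda t/2}\,y(t/2).
$$
Since $e^{-x/2}\le x^{-1/2}$ for $x>0$, both (L) and (U) hold with $\nu=0$. The lemma with $\gamma=\sigma/\alpha$ gives (i)⇔(iii).

### 4.2. Navier–Stokes: (i)⇔(iv)

Let $y(t)=\|u(t)\|$, so that $y\le\|f\|$ by (3). Write $\lambda=\rho^2$ and $G(\lambda)=F(\rho)$. We verify (L) and (U) with $a=b=1$ and $\nu=\|f\|$.

Let $\mathbb P$ be the Leray projector, whose symbol is the orthogonal projection onto $\xi^\perp$. Taking $\phi=S_\rho\mathbb P\psi$ in (2), with $\psi\in L^2$ arbitrary, gives
$$
S_\rho u(t)=S_\rho f+\int_0^t(\Delta S_\rho u-N)\,ds,\qquad N=S_\rho\mathbb P\operatorname{div}(u\otimes u).
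$$
The function $\widehat N(\cdot,s)$ is supported in $\{|\xi|\le\rho\}$ and is bounded there by $(2\pi)^{-3/2}|\xi|\,y(s)^2$. Hence
$$
\|N(s)\|\le\rho^{5/2}y(s)^2\le\nu\lambda^{5/4}y(s).
$$
Since $\Delta$ is a bounded operator on $S_\rho L^2$, the ordinary variation-of-constants formula applies. It yields, for every $t\ge0$,
$$
\|S_\rho u(t)-e^{t\Delta}S_\rho f\|=\Big\|\int_0^te^{(t-s)\Delta}N(s)\,ds\Big\|\le\nu\lambda^{5/4}\int_0^ty. \tag{6}
$$
As $y(t)\ge\|S_\rho u(t)\|$ and $\|e^{t\Delta}S_\rho f\|\ge e^{-\lambda t}G(\lambda)$, this proves (L).

For (U), fix $t>0$ and let $Y=\sup_{[t/2,t]}y$. Letting $s\downarrow t/2$ through good times in (3), we obtain
$$
\frac2t\int_{t/2}^t\|\nabla u(r)\|^2\,dr\le\frac{Y^2}t.
$$
Thus $\|\nabla u(\tau)\|\le Y/\sqrt t$ on a subset of $[t/2,t]$ of positive measure. Choose a good time $\tau$ in this subset. By (3), Plancherel's theorem, and (6) at time $\tau$,
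$$
y(t)\le y(\tau)\le\|S_\rho u(\tau)\|+\frac{\|\nabla u(\tau)\|}{\rho}
\le G(\lambda)+\nu\lambda^{5/4}\int_0^ty+\frac{Y}{\sqrt{\lambda t}}.
$$
This is (U). The lemma with $\gamma=\sigma<5/4$ gives (i)⇔(iv).

### 4.3. Dyadic blocks: (i)⇔(ii)

Put $d_j=\|\Delta_jf\|$ and $q=2^{2\sigma}>1$. The support of $\varphi$ and the triangle inequality give
$$
d_j\le\|\varphi\|_\infty F(2^{j+2}),\qquad F(2^j)\le\sum_{k\le j}d_k. \tag{7}
$$

Since $F$ is nondecreasing and bounded, (i) says that $q^{-j}F(2^j)$ is bounded above on $\mathbb Z$ and bounded away from $0$ for all sufficiently negative $j$.

Condition (ii) says that $q^{-j}d_j$ is bounded above on $\mathbb Z$ and that, for some $c>0$, some integer $M\ge1$ and all sufficiently negative $j$,
$$
d_k\ge cq^k\quad\text{for at least one integer }k\in(j-M,j]. \tag{8}
$$

The two upper bounds are equivalent, by (7) and summation of a geometric series. Assume that they hold.

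If (8) holds, then $\|\varphi\|_\infty F(2^{j+2})\ge d_k\ge cq^{j-M}$. This is the required lower bound on $F$.

Conversely, if $F(2^j)\ge c'q^j$, then (7) gives
$$
c'q^j\le\sum_{j-M<k\le j}d_k+Cq^{j-M},
$$
with $C$ independent of $j$ and $M$. Fix $M$ so that $Cq^{-M}\le c'/2$. One of the $M$ terms of the sum is then at least $c'q^j/(2M)$, so (8) holds with $c=c'/(2M)$.

This completes the proof of the theorem. ∎

## 5. Complement: data of infinite energy

The same inequalities give the variants for data outside $L^2$ in [2, Theorems 3.1 and 3.4]. Let $f$ be a tempered distribution with $\widehat f\in L^2_{\rm loc}$, as is the case for every $f\in\dot B^{-2\sigma}_{2,\infty}$. Put $\gamma=\sigma/\alpha$, and now let
$$
z(t)=t^\gamma\|e^{t\mathcal L}f\|\in[0,\infty].
$$

**Proposition.** *The function $z$ is bounded on $(0,\infty)$ if and only if $\sup_jq^{-j}d_j<\infty$. In that case, $z$ is bounded away from $0$ for large $t$ (respectively, for all $t>0$) if and only if (8) holds, with fixed $c$ and $M$, for all sufficiently negative $j$ (respectively, for all $j$).*

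*Proof.* Let $h(\lambda)=\lambda^{-\gamma}F(\lambda^{1/(2\alpha)})$ and $Z(t)=\sup_{(0,t]}z$. The inequalities of §4.1 with $\lambda=K/t$ give, for all $t,K>0$,
$$
e^{-bK}K^\gamma h(K/t)\le z(t)\le K^\gamma h(K/t)+AK^{-1/2}Z(t). \tag{9}
$$
So $h$ is bounded if $z$ is.

Conversely, suppose that $h\le C$. If $f\in L^2$, then $Z$ is finite, and taking $K=4A^2$ gives $Z\le2CK^\gamma$. For general $f$, apply this bound to $S_Rf$ and let $R\to\infty$ by monotone convergence.

When both functions are bounded, (9) with $K=1$ transfers a positive lower bound from $h$ to $z$. With $K$ large, it transfers one from $z$ to $h$. In both directions, large $t$ corresponds to small $\lambda$, and all $t$ to all $\lambda$. Finally, the argument of §4.3 converts these bounds on $h$ into the stated conditions on $d_j$, and conversely. ∎
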